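\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage,enumerate,amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand\CA{{\mathscr A}}
\newcommand\CB{{\mathscr B}}
\newcommand\FD{\mathfrak D}
\newcommand\fa{\mathfrak a}
\newcommand\fc{\mathfrak c}
\newcommand\BBC{{\mathbb C}}
\newcommand\BBN{{\mathbb N}}
\newcommand\BBR{{\mathbb R}}
\newcommand\BBZ{{\mathbb Z}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\height}{ht}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}

\begin{document}

\title[Free multiplicities on monomial reflection arrangements]
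{Free multiplicities on monomial reflection arrangements via fractional powers of a primitive vector field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hoge, Mano, R\"ohrle and Stump found a family of free multiplicities on the reflection arrangements of the imprimitive groups $G(r,p,\ell)$.
We consider all multiplicities that are invariant under the diagonal subgroup.
We first show that their freeness, Hilbert series and projective dimension are determined by finitely many explicit multiplicities on the braid arrangement, where the free ones are known.
The comparison map is a fractional power of a primitive vector field.
We then give a closed numerical criterion for freeness, with the exponents, when no coordinate hyperplane has multiplicity $1$ modulo~$r$.
Finally, we replace the hypothesis of the theorem of Hoge, Mano, R\"ohrle and Stump by a necessary and sufficient one.
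\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Multi-arrangements and their modules of derivations go back to Ziegler~\cite{Zie}.
On a Coxeter arrangement all constant multiplicities are free, by a theorem of Terao~\cite{Ter}, see also~\cite{Yos02}, and so are all invariant ones~\cite{ATW12}.
For a unitary reflection group, let $\omega(H)$ be the order of the pointwise stabilizer of the reflecting hyperplane~$H$.
Hoge, Mano, R\"ohrle and Stump~\cite[Thms.~1.1 and~1.2]{HMRS} proved that $m\omega$ and $m\omega+1$ are free for the well-generated groups and for the imprimitive groups $G(r,p,\ell)$.
Abe, Enomoto, Feigin and Yoshinaga~\cite{AEFY} extended this to all unitary reflection groups and all invariant functions~$m$.

These results give sufficient conditions for freeness.
Necessary and sufficient conditions are known for the braid arrangement, through work of Abe, Nuida and Numata~\cite{ANN}, DiPasquale, Francisco, Mermin and Schweig~\cite{DFMS}, DiPasquale~\cite{DiP}, and Gao and Wang~\cite{GW}.
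In this paper we obtain such conditions for the imprimitive groups, assuming only that the multiplicity is invariant under the diagonal subgroup.

\medskip

Fix $r,\ell\ge2$, and let $\CA$ be the reflection arrangement of $G(r,1,\ell)$.
Throughout, $(\CA,\mu)$ is the multi-arrangement with defining polynomial
\begin{equation}
\label{eq:mu}
  Q(\CA,\mu)=\prod_{i=1}^\ell x_i^{m_i}\prod_{1\le i<j\le\ell}(x_i^r-x_j^r)^{m_{ij}},
\end{equation}
where $m_i$ and $m_{ij}=m_{ji}$ are arbitrary elements of $\BBN=\{0,1,2,\ldots\}$.
For $\ell\ge3$, these are exactly the multiplicities on the arrangement of $G(r,p,\ell)$ that are invariant under its diagonal matrices, where $m_1=\dots=m_\ell=0$ if $p=r$.
The strong form~\cite[Thm.~4.1]{HMRS} of the theorem for imprimitive groups states that $(\CA,\mu)$ is free if all $m_{ij}$ are equal and $\lfloor(m_i-1)/r\rfloor$ is independent of~$i$.
Feigin, Wang and Yoshinaga~\cite{FWY} gave integral formulas for bases in that case.
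For $m_i=1$ and $m_{ij}\le1$, Nian~\cite{Nia} showed that the module of derivations $\FD(\CA,\mu)$ comes from that of a graphic arrangement by base change.

\medskip

For $b\in\BBN^\ell$, let $\CB(b)$ be the multi-arrangement defined by
\[
  \prod_{i=1}^\ell y_i^{b_i}\prod_{1\le i<j\le\ell}(y_i-y_j)^{m_{ij}}.
\]
It is a multiplicity on the braid arrangement of type~$A_\ell$.
For $a\in\{0,\ldots,r-1\}^\ell$, set $|a|=\sum a_i$ and define $k(a)\in\BBZ^\ell$ by
\[
  k(a)_i=\lceil (m_i-1-a_i)/r\rceil .
\]
We call the vectors $k(a)$ the \emph{roundings} of~$\mu$.
They are exactly the vectors obtained by rounding each number $(m_i-1)/r$ up or down, so there are at most $2^\ell$ of them.
A number added to a vector is added to each of its entries.

Our first main result compares $(\CA,\mu)$ with the braid arrangement.
It needs no hypothesis on the $m_i$ or the $m_{ij}$.

\begin{theorem}
\label{thm:main1}
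Let $N$ be an integer with $N>\sum_{i<j}m_{ij}$.
\begin{enumerate}[(i)]
\item The multi-arrangement $(\CA,\mu)$ is free if and only if $\CB(k+N)$ is free for every rounding $k$ of~$\mu$.
\item The Hilbert series of $\FD(\CA,\mu)$, which in the free case determines the exponents, is
\[
  \Hilb\big(\FD(\CA,\mu);X\big)=\sum_{a\in\{0,\ldots,r-1\}^\ell}X^{|a|+1-rN}\,\Hilb\big(\FD(\CB(k(a)+N));X^r\big).
\]
\item For all sufficiently large $N$, the projective dimension of $\FD(\CA,\mu)$ is the maximum of the projective dimensions of $\FD(\CB(k+N))$ over all roundings~$k$.
\end{enumerate}
\end{theorem}

Gao and Wang~\cite{GW} decide the freeness of any graphic multi-arrangement, and find its exponents, by successive contractions of a weighted graph.
With their criterion, Theorem~\ref{thm:main1} therefore determines all free multi-arrangements of the form~\eqref{eq:mu}.
None of our proofs uses~\cite{GW}.

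\medskip

Our second main result is a criterion in closed form.
Given $k\in\BBZ^\ell$ and $i\ne j$, let
\begin{equation}
\label{eq:w}
  w_{ij}=\min\Big\{m_{ij},\ \max\big\{0,\ \tfrac12(m_{ij}+k_j-k_i)\big\}\Big\}\in\tfrac12\BBZ,
\end{equation}
so that $w_{ij}+w_{ji}=m_{ij}$.
Let $\lambda$ be the symmetric function on $\BBN^3$ with
\[
  \lambda(a,b,c)=ab-\big\lfloor\tfrac14\max\{a+b-c,0\}^2\big\rfloor\qquad\text{for } a\le b\le c.
\]

\begin{theorem}
\label{thm:main2}
Write $m_i=rk_i+1+s_i$ with $k_i\in\BBZ$ and $0\le s_i\le r$.
Consider the following conditions, imposed for all distinct indices $i,j,h$:
\begin{enumerate}
\item[(A)] if $w_{ij}\notin\BBZ$, then $w_{ih}=w_{jh}$;
\item[(B)] $\big\lceil w_{ij}w_{ih}+w_{ji}w_{jh}+w_{hi}w_{hj}\big\rceil=\lambda(m_{ij},m_{ih},m_{jh})$.
\end{enumerate}
\begin{enumerate}[(i)]
\item Suppose that {\rm(A)} and {\rm(B)} hold. Then $(\CA,\mu)$ is free.
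The relation ``$i=j$ or $w_{ij}\notin\BBZ$'' is an equivalence relation, and $c_B=k_i+\sum_{j\ne i}\lfloor w_{ij}\rfloor$ depends only on the class $B$ of~$i$.
Each class $B$ contributes the $|B|$ exponents
\[
  rc_B+1+\sum_{i\in B}s_i\qquad\text{and}\qquad r(c_B+n)+1\quad\text{for } 1\le n<|B|.
\]
\item Suppose that $m_i\not\equiv1\pmod r$ for all $i$. Then $(\CA,\mu)$ is free if and only if {\rm(A)} and {\rm(B)} hold.
\end{enumerate}
\end{theorem}

Taking all $k_i$ equal and all $m_{ij}$ equal in~(i) gives~\cite[Thm.~4.1]{HMRS}.
Part~(ii) always applies to the groups $G(r,r,\ell)$, including the Coxeter groups of type~$D_\ell$, and there it takes a simple form.

\begin{corollary}
\label{cor:Grrl}
Let $\ell\ge3$, and suppose that all $m_i$ are zero and all $m_{ij}$ are positive.
Then $(\CA,\mu)$ is free if and only if there are $m\in\BBN$, a partition of $\{1,\ldots,\ell\}$ into blocks, and a sign $\epsilon_B=\pm1$ for each block~$B$, such that $m_{ij}=2m+\epsilon_B$ for $i,j\in B$ and $m_{ij}=2m$ for $i,j$ in different blocks.
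\end{corollary}

Our third main result gives the exact range of freeness when all $m_{ij}$ are equal, as in~\cite[Thm.~4.1]{HMRS}.
For odd multiplicity the $m_i$ may vary in an interval twice as long as the one allowed there, and for even multiplicity one further family appears.

\begin{theorem}
\label{thm:main3}
Let $\ell\ge3$ and $m_{ij}=u$ for all $i,j$.
If $u\le1$, then $(\CA,\mu)$ is free.
If $u\ge2$, then $(\CA,\mu)$ is free if and only if, for some $q\in\BBZ$, the numbers $s_i=m_i-qr-1$ fall under one of the following cases.
Here $m=\lfloor u/2\rfloor$ and $c=(q+m(\ell-1))r+1$.
\begin{enumerate}[(i)]
\item $u$ is odd and $0\le s_i\le2r$ for all $i$. The exponents are
\[
  \Big\{c+\sum_i\min\{s_i,r\},\ \ c+r+\sum_i\max\{s_i-r,0\},\ \ c+2r,\ \ldots,\ c+(\ell-1)r\Big\}.
\]
\item $u$ is even and $0\le s_i\le r$ for all $i$. The exponents are $\{c+s_1,\ldots,c+s_\ell\}$.
\item $u$ is even and, after renumbering, $0\le s_1\le r$, $-r\le s_2\le0$ and $s_3=\dots=s_\ell=0$.
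The exponents are $\{c+s_1+s_2,\ c,\ \ldots,\ c\}$.
\end{enumerate}
\end{theorem}

\begin{remarks}
(i) Our main tool is the vector field $D=\sum\partial_{y_i}$, where $y_i=x_i^r$.
It is the sum of the primitive vector fields of the cyclic factors of the diagonal group.
Integer powers of primitive vector fields are the method of~\cite{Yos02,ATW12,HMRS}.
Here we use real powers of~$D$, defined as in the classical Riemann--Liouville calculus.
They are linear only over the kernel of~$D$, so an additional argument is needed to see that they preserve freeness.

(ii) In the situation of Theorem~\ref{thm:main2}(ii), freeness is detected by the localizations of rank three.
This fails in general, as one sees by taking all $m_i=1$ and letting $(m_{ij})$ be the adjacency matrix of a cycle of length five.

(iii) We do not treat the primitive groups, nor multiplicities that are not invariant under the diagonal subgroup.
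A classification of the latter would include that of all free subarrangements of~$\CA$.
\end{remarks}

Section~\ref{sec:prelim} collects the results that we quote.
In Section~\ref{sec:proof1} we construct the fractional powers of $D$ and prove Theorem~\ref{thm:main1}.
Section~\ref{sec:proof2} derives Theorem~\ref{thm:main2} and Corollary~\ref{cor:Grrl} from the more general Theorem~\ref{thm:chain}, and Section~\ref{sec:proof3} contains the proof of Theorem~\ref{thm:main3}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Multi-arrangements}

Let $S=\BBC[x_1,\ldots,x_\ell]$.
A multi-arrangement $(\mathscr C,\nu)$ is a finite set $\mathscr C$ of hyperplanes $H=\ker\alpha_H$ in $\BBC^\ell$ with a function $\nu:\mathscr C\to\BBN$.
Its defining polynomial is $\prod\alpha_H^{\nu(H)}$, of degree $|\nu|$, and its module of derivations is
\[
  \FD(\mathscr C,\nu)=\big\{\theta\in\Der_S\mid\theta(\alpha_H)\in\alpha_H^{\nu(H)}S\text{ for all }H\in\mathscr C\big\},
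\]
graded by the degree of the coefficients.
The multi-arrangement is \emph{free} if this module is free, and its \emph{exponents} are then the degrees of a homogeneous basis.
Freeness passes to \emph{localizations}, that is, to the multi-arrangements formed by the hyperplanes containing a given subspace.

\begin{theorem}[{\cite[Thm.~8]{Zie}}]
\label{thm:saito}
Homogeneous elements $\theta_1,\ldots,\theta_\ell$ of $\FD(\mathscr C,\nu)$ form a basis if and only if they are independent over $S$ and their degrees add up to~$|\nu|$.
\end{theorem}

The next result is needed only in Section~\ref{sec:proof3}.
A multiplicity on the braid arrangement of type $A_3$ is a labelling $(n_{ij})$ of the edges of the complete graph on $\{0,1,2,3\}$.
A vertex $i$ is \emph{free} if $n_{ij}+n_{ih}\le n_{jh}+1$ for any two other vertices $j,h$.

\begin{theorem}[\cite{DFMS,DiP}]
\label{thm:A3}
Let $(n_{ij})$ be a free positive multiplicity in type $A_3$ without a free vertex.
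Let $\Sigma_1,\Sigma_2,\Sigma_3$ be the sums of the labels on the three pairs of opposite edges, and let $o$ be the number of triangles whose labels have odd sum. Then
\[
  (\Sigma_1-\Sigma_2)^2+(\Sigma_1-\Sigma_3)^2+(\Sigma_2-\Sigma_3)^2\le3o.
\]
\end{theorem}

Indeed, by the classification in~\cite{DFMS} such a multiplicity satisfies all inequalities $n_{ij}\le n_{ih}+n_{jh}+1$, and under these the stated bound is part of~\cite[Thm.~1.1]{DiP}.

\subsection{Two facts from commutative algebra}

Both of the following lemmas are well known.

\begin{lemma}
\label{lem:lambda}
For $a,b,c\in\BBN$, we have $\dim\BBC[s,t]/(s^a,t^b,(s-t)^c)=\lambda(a,b,c)$.
\end{lemma}

\begin{proof}
Let $a\le b\le c$.
By the Clebsch--Gordan rule, $s-t$ acts on $\BBC[s,t]/(s^a,t^b)$ with $a$ Jordan blocks, of sizes $a+b-1,a+b-3,\ldots,b-a+1$.
With $n=\max\{a+b-c,0\}$, its $c$-th power thus has rank $(n-1)+(n-3)+\cdots=\lfloor n^2/4\rfloor$, where only positive terms are summed.
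\end{proof}

\begin{lemma}
\label{lem:finite}
Let $M$ be a finitely generated reflexive module over a polynomial ring, and let $\fa$ be a proper ideal of height at least three.
Then the local cohomology $H^1_\fa(M)$ vanishes, and $H^2_\fa(M)$ is finitely generated.
\end{lemma}

\begin{proof}
We have $\depth M_P\ge\min\{2,\height P\}$ for every prime~$P$, which gives the first claim.
Grothendieck's finiteness theorem~\cite[Thm.~9.5.2]{BS} states that $H^n_\fa(M)$ is finitely generated if $n<\depth M_P+\height((\fa+P)/P)$ for all primes $P\not\supseteq\fa$.
The second summand is at least $\max\{1,3-\height P\}$, so the sum is at least three.
\end{proof}

\section{Proof of Theorem~\ref{thm:main1}}
\label{sec:proof1}

We fix the numbers $m_{ij}$ and put $\sigma=\sum_{i<j}m_{ij}$.
Let $R=\BBC[y_1,\ldots,y_\ell]$ and $\delta_{ij}=y_i-y_j$.
The kernel of $D=\sum\partial_{y_i}$ on $R$ is the subring $T$ generated by the $\delta_{ij}$, and $R=T[y_i]$ for every~$i$.

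Let $b\in\BBR^\ell$ be a vector whose entries differ by integers.
We regard the elements of $y_i^{b_i}R$ as analytic functions on $\BBR_{>0}^\ell$ and define
\begin{align*}
  L(b)&=y_1^{b_1}R\oplus\dots\oplus y_\ell^{b_\ell}R,\\
  M(b)&=\big\{F\in L(b)\mid F_i-F_j\text{ vanishes to order at least $m_{ij}$ along }y_i=y_j\text{ for all }i<j\big\}.
\end{align*}
These are finitely generated $R$-modules, graded by $b_1+\BBZ$.
For $b\in\BBN^\ell$ we have $M(b)=\FD(\CB(b))$.

By Taylor's formula, every element of $y_i^{b_i}R$ agrees with an element of $y_j^{b_j}R[y_j^{-1}]$ up to a function vanishing to order $m_{ij}$ along $y_i=y_j$.
That element is unique modulo $\delta_{ij}^{m_{ij}}$.
Thus $M(b)$ is the kernel of an $R$-linear map
\begin{equation}
\label{eq:kernel}
  L(b)\longrightarrow\bigoplus_{i<j}y_j^{b_j}R[y_j^{-1}]\big/\big(\delta_{ij}^{m_{ij}}\big),\qquad F\longmapsto(F_i-F_j)_{i<j}.
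\end{equation}
All associated primes of the target have height one, so $M(b)$ is reflexive.

\begin{lemma}
\label{lem:decomposition}
View $S$ as an $R$-module through $y_i=x_i^r$. Then
\[
  \FD(\CA,\mu)\cong\bigoplus_{a\in\{0,\ldots,r-1\}^\ell}M\big(k(a)+\tfrac1r\big)
\]
as $R$-modules.
An element of degree $d$ in the summand indexed by $a$ corresponds to a derivation of degree $|a|+rd$.
Moreover, $\pd_S\FD(\CA,\mu)$ is the maximum of the projective dimensions of the summands over~$R$.
\end{lemma}

\begin{proof}
The module $\FD(\CA,\mu)$ is the direct sum of its eigenspaces for the diagonal subgroup of $G(r,1,\ell)$.
An eigenvector has the form $\theta=x^a\sum F_i\partial_{x_i}$, where $a$ is determined by the character and $F_i/x_i$ is a Laurent polynomial in $y_1,\ldots,y_\ell$.
Comparing exponents, we see that $x^aF_i\in x_i^{m_i}S$ if and only if $F_i\in x_iy_i^{k(a)_i}R$.

For an eigenvector, the conditions along the $r$ hyperplanes $x_i=\zeta x_j$ with $\zeta^r=1$ are equivalent to each other.
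The one for $\zeta=1$ can be tested on $\BBR_{>0}^\ell$.
There $x^a$ has no zeros, and $x_i=y_i^{1/r}$ is an analytic change of coordinates.
So $\theta\in\FD(\CA,\mu)$ if and only if $F\in M(k(a)+\frac1r)$.

As $S$ is finite over~$R$, a finitely generated graded $S$-module has the same depth over both rings.
The last claim follows from the Auslander--Buchsbaum formula.
\end{proof}

We call $b$ \emph{admissible} if its entries are not integers, or if they are integers and at least~$\sigma$.
For $c\in\BBR$ put $y^{[c]}=y^c/\Gamma(c+1)$, which is zero exactly when $c$ is a negative integer.
Then $Dy_i^{[c]}=y_i^{[c-1]}$, and Taylor's formula reads
\begin{equation}
\label{eq:taylor}
  y_i^{[c]}=\sum_{n\ge0}\frac{\delta_{ij}^n}{n!}\,y_j^{[c-n]}.
\end{equation}
If $b$ is admissible, the components of $F\in L(b)$ have unique finite expansions
\[
  F_i=\sum_{c\in b_i+\BBN}f_{i,c}\,y_i^{[c]}\qquad\text{with } f_{i,c}\in T.
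\]
We set $f_{i,c}=0$ for $c<b_i$.
If $z\in\BBR$ and $b-z$ is admissible too, we define $D^zF\in L(b-z)$ by
\[
  (D^zF)_i=\sum_c f_{i,c}\,y_i^{[c-z]}.
\]

\begin{proposition}
\label{prop:fractional}
If $b$ and $b-z$ are admissible, then $D^z:M(b)\to M(b-z)$ is an isomorphism of $T$-modules, homogeneous of degree~$-z$.
\end{proposition}

\begin{proof}
Clearly $D^z:L(b)\to L(b-z)$ is such an isomorphism.
By~\eqref{eq:taylor}, and since $R=T[y_j]$, the condition on $F_i-F_j$ says that
\begin{equation}
\label{eq:coefficients}
  f_{j,c}\equiv\sum_{0\le n<m_{ij}}\frac{\delta_{ij}^n}{n!}\,f_{i,c+n}\pmod{\delta_{ij}^{m_{ij}}T}
\end{equation}
for every $c\in b_1+\BBZ$ that is not a negative integer.
If $c$ is a negative integer, then $b$ is integral, $c<b_j$, and $c+n<m_{ij}\le b_i$.
Both sides of~\eqref{eq:coefficients} are then zero.
So $M(b)$ is defined by the congruences~\eqref{eq:coefficients} for all $c\in b_1+\BBZ$, and likewise for $M(b-z)$.
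This system is invariant under translation of the index~$c$.
\end{proof}

The map $D^z$ is not $R$-linear.
To control the structure over~$R$, we consider
\[
  K_p(b)=\Tor_p^T(M(b),\BBC),
\]
the Koszul homology of $M(b)$ with respect to $\delta_{21},\ldots,\delta_{\ell1}$.
It is a finitely generated graded module over $R/(\delta_{21},\ldots,\delta_{\ell1})=\BBC[y_1]$.
Its torsion submodule is thus finite-dimensional and killed by a power of~$y_1$.
Adjoining $y_1$ to the Koszul complex gives exact sequences
\begin{equation}
\label{eq:tor}
  0\to K_p(b)/y_1K_p(b)\to\Tor_p^R(M(b),\BBC)\to\{\xi\in K_{p-1}(b)\mid y_1\xi=0\}\to0.
\end{equation}
Hence $\Tor_p^R(M(b),\BBC)$ vanishes if and only if $K_p(b)=0$ and $K_{p-1}(b)$ is torsion-free.

We detect torsion by means of the graded $T$-module
\[
  G=\big\{\phi\in T^\ell\mid\phi_i-\phi_j\in\delta_{ij}^{m_{ij}}T\text{ for all }i<j\big\}.
\]
Let $\rho$ be its regularity, the least integer such that $\Tor_p^T(G,\BBC)_d=0$ whenever $d>p+\rho$.
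Let $\widehat R$ be the completion of $R$ at the point $(1,\ldots,1)$.
With $\Lambda=\BBC[[y_1-1]]$, we have $\widehat R=\prod_dT_d\otimes\Lambda$.
The ring $\widehat R$ is flat over $R$ and over~$T$, and each $y_i^{b_i}$ is a unit in it.
Therefore~\eqref{eq:kernel} yields
\begin{equation}
\label{eq:completion}
  M(b)\otimes_R\widehat R=\big\{F\in\widehat R^\ell\mid F_i-F_j\in\delta_{ij}^{m_{ij}}\widehat R\big\}=G\otimes_T\widehat R=\prod_{d\ge0}G_d\otimes\Lambda.
\end{equation}
Passing to Koszul homology, we get
\begin{equation}
\label{eq:completedtor}
  K_p(b)\otimes_{\BBC[y_1]}\Lambda=\prod_{d\ge0}\Tor_p^T(G,\BBC)_d\otimes\Lambda.
\end{equation}

\begin{proposition}
\label{prop:torsion}
Let $b$ be non-integral, and let $b'=b-z$ be admissible.
If $b'$ is integral, assume in addition that $b_i'\ge\rho$ for all~$i$.
Then the isomorphism $K_p(b)\to K_p(b')$ induced by $D^z$ maps the torsion submodule onto the torsion submodule, for every~$p$.
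In particular, $\pd_RM(b)=\pd_RM(b')$.
\end{proposition}

\begin{proof}
Let $F\in M(b)$ be homogeneous of degree~$e$.
By~\eqref{eq:taylor}, its image in~\eqref{eq:completion} is
\[
  F=\sum_{d\ge0}\phi_d\,y_1^{[e-d]},\qquad\text{where}\quad(\phi_d)_i=\sum_{n\ge0}\frac{\delta_{i1}^n}{n!}\,f_{i,e-d+n}\in T_d.
\]
As $e\notin\BBZ$, no $y_1^{[e-d]}$ is zero, so $\phi_d\in G_d$ for all~$d$.
The same formula gives $D^zF=\sum_d\phi_d\,y_1^{[e-z-d]}$, with the same~$\phi_d$.

Now let $F$ be a non-zero homogeneous Koszul $p$-cycle of total degree~$e$.
Expanding its components, we obtain the same two formulas for $F$ and $D^zF$, where now $\phi_d$ is a Koszul $p$-cycle for $G$ of total degree~$d$.
The torsion submodule of $K_p(b)$ is the kernel of the map to $K_p(b)\otimes_{\BBC[y_1]}\Lambda$.
By~\eqref{eq:completedtor}, the class of $F$ is thus torsion if and only if every $\phi_d$ is a boundary.
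Likewise, the class of $D^zF$ is torsion if and only if $\phi_d$ is a boundary whenever $y_1^{[e-z-d]}\ne0$.

These conditions agree if $b'$ is non-integral.
If $b'$ is integral, the second one omits the indices $d>e-z$.
But $D^zF$ is a non-zero $p$-chain, so $e-z\ge p+\min b_i'\ge p+\rho$.
For the omitted indices we thus have $\Tor_p^T(G,\BBC)_d=0$, and $\phi_d$ is a boundary in any case.
This proves the first claim, and the second follows from~\eqref{eq:tor}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
Let $k$ be a rounding of~$\mu$, and put $b=k+\frac1r$ and $b'=k+N$.
Since $k_i\ge-1$ and $N>\sigma$, both vectors are admissible.
Part~(ii) follows from Lemma~\ref{lem:decomposition} and Proposition~\ref{prop:fractional}.
Part~(iii) follows from Lemma~\ref{lem:decomposition} and Proposition~\ref{prop:torsion}, as soon as $N>\max\{\sigma,\rho\}$.

For~(i), we have to show that $M(b)$ is free if and only if $M(b')$ is.
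Suppose that one of them is free.
Then $\Tor_1^T(G,\BBC)=0$ by~\eqref{eq:completedtor}, so $G$ is free.
The degrees of a basis of $G$ are the exponents of $\CB(0)$, which are non-negative and add up to~$\sigma$.
Hence $\rho\le\sigma\le b_i'$ for all~$i$, and the other module is free by Proposition~\ref{prop:torsion}.
\end{proof}

\subsection{An example}

Let $\ell=2$ and $m_{12}=2$.
For admissible $b=(z,z)$, the module $M(b)$ contains
\[
  F=\big(y_1^{[z+1]},\ y_2^{[z+1]}+\delta_{12}\,y_2^{[z]}\big),
\]
and the fractional powers of $D$ carry these elements to one another.
For an integer $z\ge2$, this is a derivation of the multi-arrangement $y_1^zy_2^z(y_1-y_2)^2$ of type~$A_2$.
For $z=1/r$, it corresponds to a scalar multiple of
\[
  \theta=rx_1^{r+1}\partial_{x_1}+x_2\big((r+1)x_1^r-x_2^r\big)\partial_{x_2}.
\]
When $r=3$, the derivation $-\frac14x_2^2\theta$ is the basis element $\Theta_2$ computed for $G(3,1,2)$ in~\cite[Sec.~3.1]{HMRS}.

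\section{Proof of Theorem~\ref{thm:main2}}
\label{sec:proof2}

For $k\in\BBZ^\ell$, let $M_k$ be the module $M(k+\frac1r)$ with all degrees lowered by $\frac1r$.
By Proposition~\ref{prop:fractional}, the map $D^{-1}$ is a $T$-linear bijection of degree one from $M_k$ onto its submodule $M_{k+1}$.
We pass from $k$ to $k+1$ one entry at a time.
Let $e_1,\ldots,e_\ell$ be the standard basis of $\BBZ^\ell$, and put
\[
  M^{(i)}=M_{k+e_1+\dots+e_i},\qquad\text{so that}\qquad M_k=M^{(0)}\supseteq M^{(1)}\supseteq\dots\supseteq M^{(\ell)}=D^{-1}M_k.
\]
With $w_{ij}$ as in~\eqref{eq:w}, set
\[
  v_{ij}=\begin{cases}\lfloor w_{ij}\rfloor&\text{if } i<j,\\ \lceil w_{ij}\rceil&\text{if } i>j,\end{cases}
  \qquad\text{and}\qquad d_i=k_i+\sum_{j\ne i}v_{ij}.
\]

\begin{theorem}
\label{thm:chain}
The modules $M^{(0)},\ldots,M^{(\ell)}$ are all free if and only if
\begin{equation}
\label{eq:triple}
  v_{ij}v_{ih}+v_{ji}v_{jh}+v_{hi}v_{hj}=\lambda(m_{ij},m_{ih},m_{jh})
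\end{equation}
for all distinct $i,j,h$.
In that case, $M^{(i)}$ has a basis in degrees $d_1+1,\ldots,d_i+1,d_{i+1},\ldots,d_\ell$.
\end{theorem}

Before proving this, we deduce the statements in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
We have $k(a)_i=k_i+1$ if $a_i<s_i$, and $k(a)_i=k_i$ otherwise.
So the roundings of $\mu$ lie in the cube $k+\{0,1\}^\ell$, and they fill it if no $m_i$ is congruent to $1$ modulo~$r$.
By Lemma~\ref{lem:decomposition}, both assertions on freeness follow once we show that (A) and~(B) hold if and only if $M_{k'}$ is free for every $k'$ in this cube.
By Theorem~\ref{thm:chain}, the latter means that~\eqref{eq:triple} holds for every ordering of the indices.

Suppose that this is so, and let $w_{ij}\notin\BBZ$.
Passing from the ordering $i,j,h$ to $j,i,h$ raises $v_{ij}$ by one and lowers $v_{ji}$ by one.
This changes the left side of~\eqref{eq:triple} by $\lfloor w_{ih}\rfloor-\lfloor w_{jh}\rfloor$.
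Passing from $h,i,j$ to $h,j,i$ changes it by $\lceil w_{ih}\rceil-\lceil w_{jh}\rceil$.
Both differences must vanish, which gives~(A).

Now assume (A).
Then the relation in~(i) is transitive, so $w$ is non-integral on none, one or all of the three pairs in a triple.
For any ordering write $v_{ij}=w_{ij}+\epsilon_{ij}$, where $\epsilon_{ij}=-\epsilon_{ji}\in\{0,\pm\frac12\}$, and expand the left side of~\eqref{eq:triple}.
The part linear in $\epsilon$ consists of the terms $\epsilon_{ij}(w_{ih}-w_{jh})$, which vanish by~(A).
The quadratic part is $\frac14-\frac14+\frac14$ if all three pairs are non-integral, and zero otherwise.
The left side of~\eqref{eq:triple} is an integer, so it equals the left side of~(B).
Thus, given~(A), condition~(B) is equivalent to~\eqref{eq:triple} for every ordering.

It remains to find the exponents.
If $w_{ij}\notin\BBZ$, then $k_i+w_{ij}=k_j+w_{ji}$ by~\eqref{eq:w}.
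Together with~(A), this shows that $c_B$ is well defined.
For any ordering, the numbers $d_i$ with $i\in B$ are then $c_B,c_B+1,\ldots,c_B+|B|-1$, in this order.
Given $I\subseteq\{1,\ldots,\ell\}$, choose an ordering that starts with~$I$, and put $k'=k+\sum_{i\in I}e_i$.
By Theorem~\ref{thm:chain}, the class $B$ contributes the degrees
\[
  c_B+|I\cap B|\qquad\text{and}\qquad c_B+n\quad\text{for }1\le n<|B|
\]
to a basis of $M_{k'}$.
We insert this in Lemma~\ref{lem:decomposition} and use the identity
\[
  \sum_{0\le a_i<s_i}X^{a_i+r}+\sum_{s_i\le a_i<r}X^{a_i}=X^{s_i}\,\frac{1-X^r}{1-X}.
\]
The result is
\[
  (1-X)^\ell\Hilb\big(\FD(\CA,\mu);X\big)=\sum_BX^{rc_B+1}\Big(\prod_{i\in B}X^{s_i}+\sum_{1\le n<|B|}X^{rn}\Big),
\]
which gives the stated exponents.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Grrl}]
Here all $k_i$ equal $-1$, so $w_{ij}=m_{ij}/2$.
Let $a\le b\le c$ be the multiplicities on a triple of indices, and put $f=(ab+ac+bc)/4$.
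Condition~(A) says that if one of $a,b,c$ is odd, then the other two are equal.
Condition~(B) says that $\lceil f\rceil=\lambda(a,b,c)$.
If $c\ge a+b$, then $f\ge\frac54ab>\lambda(a,b,c)$, and (B) fails.
Otherwise
\[
  \lambda(a,b,c)=\Big\lceil f-\tfrac18\big((a-b)^2+(a-c)^2+(b-c)^2\big)\Big\rceil.
\]
Under~(A), either $a,b,c$ are odd and equal, or at most one is odd and $f$ is an integer.
So (A) and~(B) hold if and only if the multiplicities on each triple are all equal or are $2m,2m,2m\pm1$ for some~$m$.

The multiplicities in the corollary have this property.
Conversely, the property implies that the pairs with odd multiplicity form disjoint complete graphs, on each of which the multiplicity is constant.
Take their vertex sets and the remaining singletons as blocks.
If there is only one block, we are done.
Otherwise the pairs with even multiplicity form a connected graph in which adjacent edges carry the same multiplicity, so they all carry the same value~$2m$.
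Each odd pair lies in a triple with two even pairs, and so has multiplicity $2m\pm1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:chain}}

We first describe the successive quotients of the chain.
For a subset $I\subseteq\{1,\ldots,\ell\}$, a superscript $I$ denotes the object built in the same way from the indices in $I$ alone, over the ring $\BBC[y_j\mid j\in I]$.

\begin{lemma}
\label{lem:ideals}
There are homogeneous ideals $J_i\subseteq R/(y_i)$ with the following properties.
\begin{enumerate}[(i)]
\item $M^{(i-1)}/M^{(i)}\cong J_i(-d_i)$ as graded $R$-modules.
\item If $P$ is a prime of $R$ containing $y_i$ and $I=\{j\mid y_j\in P\}$, then the localization $(J_i)_P$ is generated by~$J_i^I$.
\item If $|I|\le2$, then $J_i^I$ is the unit ideal.
\end{enumerate}
\end{lemma}

\begin{proof}
The $R$-linear map
\[
  M^{(i-1)}\longrightarrow R/(y_i),\qquad F\longmapsto y_i^{-k_i-1/r}F_i\bmod y_i,
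\]
has degree $-k_i$ and kernel $M^{(i)}$.
Let $\fc_i$ be its image.
Let $P$ and $I$ be as in~(ii).
For $j\in I$ and $h\notin I$ we have $\delta_{jh}\notin P$, so the corresponding summand in~\eqref{eq:kernel} vanishes after localization at~$P$.
The localized module is therefore the direct sum of the modules obtained from $I$ and from its complement by extension of scalars.
Hence $(\fc_i)_P$ is generated by~$\fc_i^I$.

For $I=\{i\}$ this is the unit ideal.
We claim that $\fc_i^I=(y_j^{v_{ij}})$ for $I=\{i,j\}$.
Put $k_j'=k_j+1$ if $j<i$, and $k_j'=k_j$ if $j>i$.
Consider pairs $(F_i,F_j)$ of degree $k_i+n$ with $n\ge0$, and set $y_j=1$.
Then $F_i$ and $F_j$ are arbitrary linear combinations of the monomials
\[
  y_i^{k_i+1/r+p}\quad(0\le p\le n)\qquad\text{and}\qquad y_i^{p}\quad(0\le p\le n+k_i-k_j'),
\]
respectively.
As $r\ge2$, all these exponents are distinct.
The condition on the pair is that $(y_i\partial_{y_i})^g(F_i-F_j)$ vanishes at $y_i=1$ for $0\le g<m_{ij}$.
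This is a Vandermonde system, in which any $m_{ij}$ columns are independent.
So it has a solution involving $y_i^{k_i+1/r}$ if and only if the number of monomials exceeds $m_{ij}$, that is,
\[
  n+1+\max\{n+k_i-k_j'+1,\,0\}>m_{ij}.
\]
This means that $n\ge m_{ij}$ or $n\ge\lfloor\frac12(m_{ij}+k_j'-k_i)\rfloor$.
The least such $n\ge0$ is $v_{ij}$, which proves the claim.

Localizing at the primes $(y_i,y_j)$, we conclude that $\fc_i=J_i\prod_{j\ne i}y_j^{v_{ij}}$ for a homogeneous ideal~$J_i$.
Properties (i)--(iii) follow.
\end{proof}

Since $M^{(\ell)}\cong M_k(-1)$ as graded $T$-modules, Lemma~\ref{lem:ideals}(i) gives
\begin{equation}
\label{eq:hilbert}
  (1-X)\Hilb(M_k;X)=\sum_{i=1}^\ell X^{d_i}\Hilb(J_i;X).
\end{equation}
From now on we identify $R/(y_i)$ with $T$, and so regard each $J_i$ as an ideal of~$T$.
By Lemma~\ref{lem:ideals}(ii) and~(iii), it lies in no prime of height at most one.

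\begin{lemma}
\label{lem:defect}
If $\ell=3$, then
\[
  \sum_{i=1}^3\dim_\BBC T/J_i=v_{12}v_{13}+v_{21}v_{23}+v_{31}v_{32}-\lambda(m_{12},m_{13},m_{23}).
\]
\end{lemma}

\begin{proof}
The ring $T$ has two variables, so each $T/J_i$ is finite-dimensional.
Let $L=L(k+\frac1r)$, graded like $M_k$, and let $L_{ij}$ be its image in the summand of~\eqref{eq:kernel} indexed by $i<j$.
Define $C$ by the exact sequence
\[
  0\to M_k\to L\to L_{12}\oplus L_{13}\oplus L_{23}\to C\to0.
\]
Applying~\eqref{eq:hilbert} and Lemma~\ref{lem:ideals}(iii) to the index set $\{i,j\}$, we find
\[
  (1-X)^3\Hilb(L_{ij};X)=X^{k_i}(1-X^{v_{ij}})+X^{k_j}(1-X^{v_{ji}}).
\]
We compute $\Hilb(M_k;X)$ from the exact sequence and compare it with~\eqref{eq:hilbert}.
Writing $\{i,j,h\}=\{1,2,3\}$, we obtain
\begin{equation}
\label{eq:defect}
  \sum_iX^{d_i}\Hilb(T/J_i;X)=\sum_iX^{k_i}\frac{(1-X^{v_{ij}})(1-X^{v_{ih}})}{(1-X)^2}-(1-X)\Hilb(C;X).
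\end{equation}
A point off the line $y_1=y_2=y_3$ lies in the support of at most one $L_{ij}$.
So $C$ is supported on this line and is finitely generated over $\BBC[y_1]$.
Its rank over that ring is the value of $(1-X)\Hilb(C;X)$ at $X=1$.
As in~\eqref{eq:completion}, the module $C\otimes_R\widehat R$ is the cokernel of the difference map $\widehat R^3\to\bigoplus_{i<j}\widehat R/(\delta_{ij}^{m_{ij}})$, that is,
\[
  C\otimes_R\widehat R\cong\widehat R\big/\big(\delta_{12}^{m_{12}},\delta_{13}^{m_{13}},\delta_{23}^{m_{23}}\big).
\]
By Lemma~\ref{lem:lambda}, the rank of $C$ is thus $\lambda(m_{12},m_{13},m_{23})$.
Now put $X=1$ in~\eqref{eq:defect}.
\end{proof}

The second step below is a cohomological argument of the kind used for Horrocks' splitting theorem and for Yoshinaga's criterion~\cite{Yos04}.
The operator $D^{-1}$ takes the place of multiplication by a linear form.

\begin{proof}[Proof of Theorem~\ref{thm:chain}]
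\emph{Step 1: freeness implies~\eqref{eq:triple}.}
If all $M^{(i)}$ are free, then $\pd_RJ_i\le1$.
So $J_i$ is free over $R/(y_i)$, and hence a principal ideal.
It lies in no prime of height at most one, so $J_i=T$.
By Lemma~\ref{lem:ideals}(ii), all the homogeneous ideals $J_i^I$ are unit ideals as well.
Lemma~\ref{lem:defect}, applied to each triple~$I$, gives~\eqref{eq:triple}.

\smallskip
\emph{Step 2: \eqref{eq:triple} implies that $J_i=T$ for all~$i$.}
By Lemmas~\ref{lem:ideals}(iii) and~\ref{lem:defect}, the ideal $J_i^I$ is the unit ideal whenever $|I|\le3$.
A prime of $R/(y_i)$ of height at most two contains at most two of the other variables, so it does not contain~$J_i$.
Suppose that $\fa=J_1\cdots J_\ell$ is a proper ideal of~$T$.
Then $\fa$ and $\fa R$ have height at least three.
Since $H_\fa^n(T)=0$ for $n\le2$ and $\fa$ annihilates $T/J_i$, we have $H^1_\fa(J_i)=T/J_i$ and $H^2_\fa(J_i)=0$.
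By Lemma~\ref{lem:finite}, applied to $\fa R$, we have $H^1_\fa(M^{(i)})=0$, and $H^2_\fa(M^{(i)})$ is a finitely generated graded $R$-module.
So there are exact sequences
\begin{equation}
\label{eq:localcohomology}
  0\to(T/J_i)(-d_i)\to H^2_\fa(M^{(i)})\to H^2_\fa(M^{(i-1)})\to0.
\end{equation}
Composing the surjections and using the $T$-linear isomorphism $D^{-1}$, we get a surjection of degree zero
\[
  H^2_\fa(M_k)(-1)\cong H^2_\fa(M^{(\ell)})\longrightarrow H^2_\fa(M_k).
\]
The module $H^2_\fa(M_k)$ vanishes in sufficiently low degrees, so it is zero.
Then $H^2_\fa(M^{(\ell)})$ and its quotients $H^2_\fa(M^{(i)})$ are zero too.
Now~\eqref{eq:localcohomology} gives $J_i=T$ for all~$i$, contrary to the assumption on~$\fa$.

\smallskip
\emph{Step 3: if $J_j=T$ for all~$j$, then $M=M^{(i)}$ is free.}
The successive quotients of the chain
\[
  M=M^{(i)}\supseteq\dots\supseteq M^{(\ell)}=D^{-1}M^{(0)}\supseteq\dots\supseteq D^{-1}M^{(i)}=D^{-1}M
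\]
are free $T$-modules of rank one, generated in degrees $d_{i+1},\ldots,d_\ell,d_1+1,\ldots,d_i+1$.
Lift the generators to homogeneous elements $\theta_1,\ldots,\theta_\ell$ of~$M$.
The classes of the $D^{-n}\theta_j$ form a $T$-basis of $D^{-n}M/D^{-n-1}M$, and $D^{-n}M$ vanishes in any given degree for large~$n$.
So the elements $D^{-n}\theta_j$ with $n\ge0$ and $1\le j\le\ell$ form a $T$-basis of~$M$.

In particular, $\Tor_1^T(M,\BBC)=0$, and $D^{-1}$ induces an injective map of degree one from $M\otimes_T\BBC$ to itself.
This map is the composite of the isomorphism in Proposition~\ref{prop:torsion} and the $\BBC[y_1]$-linear map induced by the inclusion $D^{-1}M\subseteq M$.
It therefore preserves the torsion submodule.
That submodule is finite-dimensional, so it must be zero.
By~\eqref{eq:tor}, the module $M$ is free over~$R$.
Its Hilbert series is $\sum_jX^{\deg\theta_j}/(1-X)^\ell$, which gives the degrees of a basis.
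\end{proof}

\section{Proof of Theorem~\ref{thm:main3}}
\label{sec:proof3}

The case $u=0$ is trivial.
For $u=1$ and any rounding~$k$, order the indices so that $k_1\ge\dots\ge k_\ell$.
Then $v_{ij}=0$ and $v_{ji}=1$ for $i<j$, so both sides of~\eqref{eq:triple} equal one.
Hence $(\CA,\mu)$ is free, by Theorem~\ref{thm:chain} and Lemma~\ref{lem:decomposition}.
From now on, let $u\ge2$.

\subsection{The conditions are necessary}

Suppose that $(\CA,\mu)$ is free, let $k$ be a rounding, and let $N$ be large.
By Theorem~\ref{thm:main1}, the localization of $\CB(k+N)$ at $y_i=y_j=y_h=0$ is free.
It is a multiplicity in type $A_3$ with labels $N+k_i$, $N+k_j$, $N+k_h$ at the vertex $0$ and label $u$ on the other three edges.
It has no free vertex, since $2u>u+1$ and $N$ is large.
Theorem~\ref{thm:A3} gives
\[
  (k_i-k_j)^2+(k_i-k_h)^2+(k_j-k_h)^2\le3o\le12.
\]
Thus any two entries of $k$ differ by at most two.
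If $u$ is even and $k_i=k_j+2$, then moreover $k_h=k_j+1$, since otherwise $o=0$.

Let $q=\min_i\lfloor(m_i-1)/r\rfloor$ and $q'=\max_i\lceil(m_i-1)/r\rceil$.
If $q'\le q+1$, we are in case (i) or~(ii).
Otherwise $q$ and $q'$ are attained at different indices, and so they occur in a common rounding.
Hence $q'=q+2$, which is case~(i) if $u$ is odd.
If $u$ is even, then for every other index $h$ both the floor and the ceiling of $(m_h-1)/r$ equal $q+1$.
This is case~(iii), with $q+1$ in place of~$q$.

\subsection{The conditions are sufficient}

Case~(ii) is contained in Theorem~\ref{thm:main2}(i).
In the other two cases we construct bases from integrals of the kind used in~\cite{FWY}.
For $n\in\BBZ$ and $a\in\BBN^\ell$, put
\[
  \eta_{n,a}=\sum_{i=1}^\ell\Big(\int^{x_i}t^{rn}\prod_{j=1}^\ell(t^r-x_j^r)^{a_j}\,dt\Big)\partial_{x_i},
\]
where $\int^xt^p\,dt=x^{p+1}/(p+1)$.
The exponent $p=-1$ does not occur, because $r\ge2$.
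This rational vector field is homogeneous of degree $r(n+|a|)+1$.
For $g\in\BBN$, we also set
\[
  \beta(n,g)=\int^1t^{rn}(t^r-1)^g\,dt=\frac{(-r)^g\,g!}{\prod_{j=0}^g\big(r(n+j)+1\big)}\ne0.
\]

\begin{lemma}
\label{lem:integrals}
The vector fields $\eta_{n,a}$ have the following properties.
\begin{enumerate}[(i)]
\item $\eta_{n,a}(x_i)\in x_i^{r(n+a_i)+1}\big(\beta(n,a_i)\prod_{j\ne i}(-x_j^r)^{a_j}+x_i^rS\big)$.
\item If $\zeta^r=1$, then $\eta_{n,a}(x_i-\zeta x_j)$ vanishes to order at least $a_i+a_j+1$ along $x_i=\zeta x_j$.
\item $\eta_{n,a},\eta_{n+1,a},\ldots,\eta_{n+\ell-1,a}$ are independent over~$S$.
\end{enumerate}
\end{lemma}

\begin{proof}
For~(i), substitute $t=x_it'$.
The function in~(ii) is the integral from $\zeta x_j$ to $x_i$ of a function divisible by $(t-x_i)^{a_i}(t-\zeta x_j)^{a_j}$, which gives the stated order.

For~(iii), consider a linear relation at a point where the $x_i^r$ are distinct and non-zero.
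The corresponding combination of integrands has a primitive $\Phi(t)=t^{rn+1}\Psi(t^r)$, where $\Psi$ is a polynomial of degree less than $|a|+\ell$.
We have $\Phi(x_i)=0$, and $\Phi'$ vanishes to order at least $a_i$ at~$x_i$.
So $\Psi$ has at least $|a|+\ell$ zeros, counted with multiplicity.
Hence $\Psi=0$, and the relation is trivial.
\end{proof}

Let $a=(m,\ldots,m)$.
In case~(i), write $\eta_j=\eta_{q-m+j,a}$.
This field has degree $c+jr$, and $\eta_j(x_i)\in x_i^{(q+j)r+1}S$.
With $\gamma=\beta(q-m,m)/\beta(q-m+1,m)$, define
\[
  \theta_1=\prod_ix_i^{\min\{s_i,r\}}\cdot\Big(\eta_0-\gamma\sum_{j:\,s_j>r}x_j^{-r}\,\eta_1\Big),\qquad
  \theta_2=\prod_ix_i^{\max\{s_i-r,0\}}\cdot\eta_1,
\]
and $\theta_j=\eta_{j-1}$ for $3\le j\le\ell$.
Each $\theta_j$ is an $S$-linear combination of $\eta_0,\ldots,\eta_{\ell-1}$.
Lemma~\ref{lem:integrals}(i) gives $\theta_j(x_i)\in x_i^{m_i}S$ at once, except when $j=1$ and $s_i>r$.
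In that case the choice of $\gamma$ cancels the leading terms, so that
\[
  \eta_0(x_i)-\gamma x_i^{-r}\eta_1(x_i)\in x_i^{(q+1)r+1}S,
\]
and hence $\theta_1(x_i)\in x_i^{(q+2)r+1}S\subseteq x_i^{m_i}S$.
By Lemma~\ref{lem:integrals}(ii), all $\theta_j$ lie in $\FD(\CA,\mu)$.
They are independent by Lemma~\ref{lem:integrals}(iii).
Their degrees are the claimed exponents and add up to $\ell c+r\binom\ell2+\sum s_i=|\mu|$.
So they form a basis, by Theorem~\ref{thm:saito}.

In case~(iii) we have $m\ge1$, and we define
\[
  \theta_1=x_1^{s_1}x_2^{r+s_2}\,\eta_{q-m,\,a-e_2}\qquad\text{and}\qquad\theta_i=\eta_{q-m+1,\,a-e_i}\quad\text{for }2\le i\le\ell.
\]
These lie in $\FD(\CA,\mu)$ by Lemma~\ref{lem:integrals}(i) and~(ii).
Their degrees are $c+s_1+s_2,c,\ldots,c$, with sum~$|\mu|$.
Let $a'=(m,m-1,\ldots,m-1)$.
Up to the monomial factor in $\theta_1$, the integrands of $\theta_1,\ldots,\theta_\ell$ are obtained from that of $\eta_{q-m,a'}$ by multiplying with the following polynomials in $\tau=t^r$:
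\[
  \prod_{j\ne1,2}(\tau-x_j^r)\qquad\text{and}\qquad\tau\prod_{j\ne1,i}(\tau-x_j^r)\quad\text{for }2\le i\le\ell.
\]
These polynomials have degree less than~$\ell$, and evaluation at $\tau=0,x_2^r,\ldots,x_\ell^r$ shows that they are independent over~$S$.
By Lemma~\ref{lem:integrals}(iii), so are $\theta_1,\ldots,\theta_\ell$.
Theorem~\ref{thm:saito} shows again that they form a basis.
This completes the proof of Theorem~\ref{thm:main3}.\qed

\end{document}
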